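\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\strA}{\mathbb{A}}
\newcommand{\strB}{\mathbb{B}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\WReach}{\mathrm{WReach}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Successor-Invariant Model-Checking by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Eickmeyer et al.\ proved that a successor-invariant first-order sentence
  $\phi$ can be evaluated in time $f(|\phi|)\cdot n\cdot\alpha(n)$ on the
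  $n$-element structures of any class of bounded expansion, where $\alpha$
  is the inverse Ackermann function. Their successor relation comes from a
  specially constructed spanning tree of low degree. We give a short proof
  that needs no spanning tree. Every element receives a vector of truncated
  distances, and the successor relation is obtained by sorting these vectors
  lexicographically. Two elementary lemmas show that this keeps the weak
  colouring number bounded at the radius required by the formula. The
  running time improves to $f(|\phi|)\cdot n$.
\end{abstract}

\section{Introduction}

In the model-checking problem for first-order logic (\FO) one is given a
finite structure $\strA$ and a sentence $\phi$, and has to decide whether
$\strA\models\phi$. With $|\phi|$ as the parameter, the problem is not
expected to be fixed-parameter tractable in general, but it is so on sparse
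structures. Seese~\cite{Seese} gave a linear-time algorithm for classes of
bounded degree, Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} gave one for
classes of bounded expansion, and Grohe, Kreutzer and Siebertz~\cite{GKS}
reached nowhere dense classes in almost linear time.

A \emph{successor-invariant} sentence may use an additional successor
relation on the universe, as long as its truth value is the same for all
choices of that relation. Rossman~\cite{Rossman} showed that such sentences
define more properties than plain \FO. Model-checking for them was shown to
be tractable on planar graphs~\cite{EKS}, then on classes excluding a
minor~\cite{EKK} or a topological minor~\cite{EK,KPRS}, and finally on all
classes of bounded expansion. The last result is due to van den Heuvel et
al.~\cite{HKPQRS} and is the main theorem of Eickmeyer et al.~\cite{Ordered}.
Their algorithm runs in time $f(|\phi|)\cdot n\cdot\alpha(n)$ on structures
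with $n$ elements. We give a simpler proof of this theorem, with running
time $f(|\phi|)\cdot n$.

We keep the general plan of these papers, which is to choose a successor
relation that leaves the structure sparse and then to run an algorithm for
plain \FO. The difficulty lies in the choice: an arbitrary successor relation
on a star forest can encode any graph~\cite[Section~3]{Ordered}. The proof
in~\cite{Ordered}, the simplest one known to us, starts from a vertex
ordering with small generalised colouring numbers. It extracts a spanning
tree from the elimination tree of this ordering, rewires it into a tree of
maximum degree~$3$, and takes a Hamiltonian path in the cube of that tree.
The analysis combines a case distinction on rerouted paths with estimates for
shallow minors, lexicographic products and admissibility.

We start from the same kind of ordering and replace all of these steps by one
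sort. Let $1,\ldots,n$ be the vertices in this ordering, and let $d_u(v)$ be
the distance from $u$ to $v$ in the subgraph induced by $\{u,\ldots,n\}$,
truncated at a radius $r$ that depends on $\phi$. We list the vertices $v$ in
the lexicographic order of the vectors $(d_1(v),\ldots,d_n(v))$. The key
observation is that each function $d_u$ changes its value only a bounded
number of times along this list. A successor edge along which $d_u$ does not
change is not a shortcut from $u$ to anywhere. Hence, seen from any one
vertex, only a bounded number of the new edges matter.

In the language of Welzl~\cite{Welzl}, the list is a spanning path of low
crossing number for the level sets of the functions $d_u$. For
neighbourhoods in sparse graphs, the general theory of such paths gives
crossing number $\Oh(\log n)$~\cite{BDSZ,DK}, whereas we need a constant. Our
counting of distance vectors is in the spirit of the bounds on neighbourhood
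complexity by Reidl, S\'anchez Villaamil and Stavropoulos~\cite{RSS}, and the
sets on which the functions $d_u$ are finite are the clusters of the
neighbourhood covers of~\cite{GKS}. We are not aware of an earlier use of
this sorted order for successor-invariant logic.

As in~\cite{Ordered}, the algorithm for plain \FO{} is needed in a form that
assumes sparsity only up to a radius determined by the formula. This form is
known, but in~\cite{Ordered} its derivation from~\cite{DKT,GK} is only
sketched, so we include a complete proof. The only result that we use without
proof is the standard fact that good vertex orderings can be found in linear
time on classes of bounded expansion.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:prelims} collects notation. Section~\ref{sec:main} contains
the new argument and the proof of the main theorem. Section~\ref{sec:plain}
supplies the algorithm for plain \FO{} and can be skipped by a reader who
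takes it for granted.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Relational structures.}
Signatures are finite and purely relational, and structures are finite and
nonempty. The universe of $\strA$ is $V(\strA)$. In the \emph{Gaifman graph}
$G(\strA)$, two distinct elements are adjacent if they occur together in a
tuple of some relation. A \emph{successor relation} on a set $V$ is a set
$S=\{(v_1,v_2),\ldots,(v_{n-1},v_n)\}$, where $v_1,\ldots,v_n$ lists $V$
without repetition. If $G$ is a graph on $V$, then $G+S$ arises from $G$ by
adding the edge $xy$ for every $(x,y)\in S$. Thus the Gaifman graph of the
expansion $(\strA,S)$ is $G(\strA)+S$.

\paragraph*{First-order logic.}
A first-order sentence $\phi$ over $\tau\cup\{S\}$ is
\emph{successor-invariant} if, for each $\tau$-structure $\strA$, the truth
of $(\strA,S)\models\phi$ does not depend on the successor relation $S$ on
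$V(\strA)$. If it is true, we write $\strA\models_{\mathrm{succ-inv}}\phi$.

\paragraph*{Model of computation.}
We use the usual RAM model, with relations given as lists of tuples. Radix
sort orders $n$ tuples of length $k$ with entries in $\{0,\ldots,n+1\}$
lexicographically in time $\Oh(kn)$.

\section{Successor-invariant FO on classes of bounded expansion}
\label{sec:main}

\paragraph*{Shallow minors and bounded expansion.}
A \emph{depth-$r$ minor} of a graph $G$ is a graph obtained from a subgraph
of $G$ by contracting disjoint connected subgraphs of radius at most $r$.

\begin{definition}
  A graph class $\CCC$ has \emph{bounded expansion} if, for some function
  $b:\N\to\N$ and all $r$, every depth-$r$ minor $H$ of a member of $\CCC$
  satisfies $|E(H)|\le b(r)\cdot|V(H)|$. It has \emph{effectively bounded
  expansion} if $b$ can be chosen computable. Both notions apply to classes
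  of structures through their Gaifman graphs.
\end{definition}

\paragraph*{Weak colouring numbers.}
Let $L$ be a linear ordering of $V(G)$. The words ``smaller'' and ``larger''
and the symbol $\le$, when applied to vertices, always refer to $L$.
Following Kierstead and Yang~\cite{KY}, let $\WReach_r[G,L,v]$ be the set of
all $u$ such that some path of length at most $r$ from $v$ to $u$ has $u$ as
its smallest vertex. This set contains $v$. Put
\[\wcol_r(G,L)=\max_{v\in V(G)}\bigl|\WReach_r[G,L,v]\bigr|.\]
We abbreviate $\WReach_r[G,L,v]$ to $W_r(v)$. Concatenating two witnessing
paths gives
\begin{align}
  &u\in W_r(v),\ \ w\in W_s(u)&&\Longrightarrow\quad w\in W_{r+s}(v),
  \label{eq:trans}\\
  &u,w\in W_r(v),\ \ w\le u&&\Longrightarrow\quad w\in W_{2r}(u).
  \label{eq:frat}
\end{align}
Note also that every clique is contained in $W_1(v)$, where $v$ is its
largest vertex. Hence, if $\wcol_1(G(\strA),L)\le c$ and $|V(\strA)|=n$, then
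$G(\strA)$ has at most $cn$ edges and each $k$-ary relation of $\strA$ has at
most $c^kn$ tuples.

\begin{theorem}[\rm Zhu~\cite{Zhu}, Dvo\v{r}\'ak~\cite{Dvorak}]
  \label{thm:order}
  For every graph class $\CCC$ of bounded expansion there are a function $g$
  and an algorithm that, given $G\in\CCC$ and $r\in\N$, finds in time
  $g(r)\cdot|V(G)|$ an ordering $L$ with $\wcol_r(G,L)\le g(r)$. If $\CCC$
  has effectively bounded expansion, then $g$ can be chosen computable.
\end{theorem}

The bound is from~\cite{Zhu}, and a linear-time algorithm for each $r$ is
in~\cite[Section~3]{Dvorak}. A single algorithm with computable dependence on
$r$, based on~\cite{NO,GKS}, is stated in~\cite[Lemma~8]{DMR}.

Our goal is the following theorem. It is the main theorem
of~\cite[Section~5]{Ordered} without the factor $\alpha(n)$.

\begin{theorem}\label{thm:main}
  For every signature $\tau$ and every class $\CCC$ of $\tau$-structures of
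  bounded expansion, there are a function $f$ and an algorithm that, given
  $\strA\in\CCC$ with $n$ elements and a successor-invariant first-order
  sentence $\phi$, decides in time $f(|\phi|)\cdot n$ whether
  $\strA\models_{\mathrm{succ-inv}}\phi$. If $\CCC$ has effectively bounded
  expansion, then $f$ can be chosen computable.
\end{theorem}

\subsection{Constructing a successor relation}\label{sec:sort}

\begin{theorem}\label{thm:succ}
  Given a graph $G$ with $n$ vertices and $m$ edges, an integer $r\ge1$, and
  an ordering $L$ with $\wcol_{2r}(G,L)\le c$, one can compute in time
  $\Oh(c(n+m))$ a successor relation $S$ on $V(G)$ such that
  \[\wcol_r(G+S,L)\le k^r,\qquad\text{where }k=5(r+2)^c.\]
\end{theorem}

Name the vertices $1,\ldots,n$ according to $L$, and let $G_{\ge u}$ be the
subgraph induced by $\{u,\ldots,n\}$. Let $d_u(v)$ be the distance from $u$
to $v$ in $G_{\ge u}$ if $v\ge u$ and this distance is at most $r$, and let
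$d_u(v)=\infty$ otherwise. So $d_u(v)$ is finite exactly when $u\in W_r(v)$.
List the vertices $v$ in the lexicographic order of their \emph{profiles}
\[\bigl(d_1(v),d_2(v),\ldots,d_n(v)\bigr),\]
and let $S$ be the successor relation of this list. There are no ties, as the
profile of $v$ has its only zero in position $v$.

Call a pair $(x,y)\in S$ a \emph{$u$-jump} if $d_u(x)\ne d_u(y)$.

\begin{lemma}\label{lem:jumps}
  For every vertex $u$ there are at most $2(r+2)^c$ $u$-jumps.
\end{lemma}

\begin{proof}
  Consider the prefixes $(d_1(v),\ldots,d_u(v))$ of the vertices $v$ with
  $d_u(v)<\infty$. If the entry $d_w(v)$ of such a prefix is finite, then
  $w\in W_{2r}(u)$ by~\eqref{eq:frat}. So all these prefixes equal $\infty$
  outside one set of at most $c$ positions, and therefore at most $(r+2)^c$
  different ones occur.

  The vertices with a given prefix form an interval of the sorted list, and
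  $d_u$ is constant on this interval. Thus the set where $d_u$ is finite is
  a union of at most $(r+2)^c$ intervals on each of which $d_u$ is constant.
  Every $u$-jump enters or leaves one of them.
\end{proof}

Let $Z(u)$ consist of $W_r(u)$ and the ends of all $u$-jumps. Then
$u\in Z(u)$, and Lemma~\ref{lem:jumps} gives $|Z(u)|\le c+4(r+2)^c\le k$.

\begin{lemma}\label{lem:sep}
  Every path of length at most $r$ in $G+S$ from $u$ to a smaller vertex
  meets $Z(u)-\{u\}$.
\end{lemma}

\begin{proof}
  Let $u=v_0,v_1,\ldots,v_\ell$ be the path up to its first vertex smaller
  than $u$. If it uses a $u$-jump, in either direction, we are done.
  Otherwise each of its edges belongs to $G$ or preserves the value of
  $d_u$, so induction gives $d_u(v_i)\le i$ for all $i<\ell$. Since
  $d_u(v_\ell)=\infty$, the last edge does not preserve $d_u$, and hence it
  belongs to $G$. Appending it to a shortest path from $u$ to $v_{\ell-1}$
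  in $G_{\ge u}$ shows that $v_\ell\in W_r(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
  Let $H=G+S$. We use a branching argument like the one by which
  Dvo\v{r}\'ak~\cite{Dvorak} bounds colouring numbers in terms of
  admissibility. Let $1\le s\le r$. A path witnessing that
  $w\in\WReach_s[H,L,u]-\{u\}$ contains some $z\in Z(u)-\{u\}$ by
  Lemma~\ref{lem:sep}, and its part from $z$ to $w$ has length at most
  $s-1$. Hence
  \[\WReach_s[H,L,u]\subseteq\{u\}\cup
    \bigcup_{z\in Z(u)-\{u\}}\WReach_{s-1}[H,L,z].\]
  As $\wcol_0(H,L)=1$, induction yields
  $\wcol_s(H,L)\le1+(k-1)k^{s-1}\le k^s$.

  To compute $S$, run for $u=1,\ldots,n$ a breadth-first search of depth $r$
  from $u$ in $G_{\ge u}$, and append the pair $(u,d_u(v))$ to a record kept
  at each vertex $v$ reached. Every vertex is reached at most $c$ times, so
  this takes time $\Oh(c(n+m))$. Pad the records to a common length with
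  pairs $(n+1,0)$. A record lists the finite entries of a profile from left
  to right, so records compare lexicographically just as profiles do. Radix
  sort orders them in time $\Oh(cn)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the algorithm for plain \FO{} in the following form, which is proved
in Section~\ref{sec:plain}.

\begin{theorem}\label{thm:plain}
  For every signature $\sigma$ there are a computable function $F$ and an
  algorithm that, given a $\sigma$-structure $\strB$ with $n$ elements, an
  ordering $L$ of $V(\strB)$, and a first-order sentence $\phi$ of
  quantifier rank $q$, decides whether $\strB\models\phi$ in time
  $F(|\phi|,c)\cdot n$, where $c=\wcol_{3^q}(G(\strB),L)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $q$ be the quantifier rank of $\phi$, let $r=3^q$, and compute
  $G=G(\strA)$. Theorem~\ref{thm:order} provides an ordering $L$ with
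  $\wcol_{2r}(G,L)\le g(2r)$. Theorem~\ref{thm:succ} then provides a
  successor relation $S$ with
  \[\wcol_r(G+S,L)\le\bigl(5(r+2)^{g(2r)}\bigr)^r.\]
  Apply Theorem~\ref{thm:plain} to $(\strA,S)$, $L$ and $\phi$. Its answer
  is the required one, because $\phi$ is successor-invariant. The number of
  tuples of $\strA$ and the number of edges of $G$ are linear in $n$, so the
  whole computation takes time $f(|\phi|)\cdot n$, where $f$ is computable
  if $g$ is.
\end{proof}

The simplification has one cost. For fixed $r$, the bound in
Theorem~\ref{thm:succ} is exponential in the colouring number of $G$, while
the construction of~\cite{Ordered} gives a polynomial bound (at radius $80r+2$
instead of $2r$). This affects only the function $f$.

\section{Plain FO under a bound on one colouring number}\label{sec:plain}

Theorem~\ref{thm:plain} is essentially the theorem of Dvo\v{r}\'ak, Kr\'al'
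and Thomas~\cite{DKT}; see also~\cite{GK} and~\cite[Section~5.3]{Ordered}.
The proof below adapts the quantifier elimination of Kazana and
Segoufin~\cite{KS}, with its unary functions and bounded sets of witnesses,
to weak reachability. The next lemma is a version of the classical selection
of representative sets (cf.\ Monien~\cite{Monien}). Let $M_0=1$ and
$M_m=1+mM_{m-1}$.

\begin{lemma}\label{lem:rep}
  Given a finite set $Y$ and functions $h_1,\ldots,h_m$ on $Y$, one can find
  in time $\Oh_m(|Y|)$ a set $Y'\subseteq Y$ of size at most $M_m$ such that
  for all $a_1,\ldots,a_m$ the following holds: if some $y\in Y$ satisfies
  $h_j(y)\ne a_j$ for all $j$, then so does some $y\in Y'$.
\end{lemma}

\begin{proof}
  If $Y$ is nonempty, select any $y_0\in Y$. For each $j$, also select
  recursively from $Y_j=\{y\in Y:h_j(y)\ne h_j(y_0)\}$ with respect to the
  other $m-1$ functions. If $y_0$ fails for $a_1,\ldots,a_m$, then
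  $a_j=h_j(y_0)$ for some $j$. The suitable elements of $Y$ are then exactly
  the elements of $Y_j$ that satisfy the other $m-1$ conditions, and
  induction applies.
\end{proof}

Fix $\strB$, $L$, $\phi$, $q$ and $c$ as in Theorem~\ref{thm:plain}, and let
$V=V(\strB)=\{1,\ldots,n\}$. Below, \emph{bounded} means bounded by a
computable function of $|\phi|$ and $c$, and \emph{linear} means at most a
bounded multiple of $n$. The sets $W_s(v)$ in $G(\strB)$, for all $s\le3^q$
and $v\in V$, are computed in linear time by the searches described in
Section~\ref{sec:sort}.

An \emph{$s$-pointer} is a function $g:V\to V$ with $g(v)\in W_s(v)$ for all
$v$; the identity is an example. An \emph{$s$-term} is an $s$-pointer applied
to a variable. An \emph{$s$-formula} is a Boolean combination, of bounded
size, of truth constants, equalities between $s$-terms, and atoms $P(x)$ with
$P\subseteq V$ arbitrary. Pointers and sets are stored as arrays. An
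$s$-formula is also an $s'$-formula for $s'\ge s$. Substituting $s$-terms for
the variables of an $s'$-formula gives an $(s+s')$-formula, computable in
linear time: pointers compose by~\eqref{eq:trans}, and $P(g(x))$ is the atom
for the set $g^{-1}(P)$.

\begin{claim}\label{cl:rel}
  Let $s\le3^q$, and let $R\subseteq V^k$, with $k$ bounded, be given as a
  list of linear length. Suppose that every tuple of $R$ lies in $W_s(v)$,
  where $v$ is its largest entry. Then an $s$-formula equivalent to
  $R(x_1,\ldots,x_k)$ can be computed in linear time.
\end{claim}

\begin{proof}
  For $k=0$ take a truth constant. Otherwise, for $1\le i\le c$ let $w_i(v)$
  be the $i$-th smallest element of $W_s(v)$, or $v$ if there is none. Write
  each tuple of $R$ as $(w_{i_1}(v),\ldots,w_{i_k}(v))$, where $v$ is its
  largest entry, and put $v$ into a set $P_{i_1\ldots i_k}$. Then
  $R(x_1,\ldots,x_k)$ is equivalent to
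  \[\bigvee_{1\le i_1,\ldots,i_k\le c}\ \bigvee_{j=1}^k
    \Bigl(P_{i_1\ldots i_k}(x_j)\wedge
    \bigwedge_{\ell=1}^k x_\ell=w_{i_\ell}(x_j)\Bigr).\qedhere\]
\end{proof}

\begin{claim}\label{cl:qe}
  Let $\theta$ be an $s$-formula, where $3s\le3^q$. Then a $3s$-formula
  equivalent to $\exists y\,\theta$, and using only its free variables, can
  be computed in linear time.
\end{claim}

\begin{proof}
  Put $\theta$ into disjunctive normal form and treat each conjunction
  separately. Move the literals without $y$ out of the quantifier, and merge
  the literals whose only variable is $y$ into one atom $P(y)$. What remains
  has the form
  \begin{equation}\label{eq:conj}
    \exists y\,\Bigl(P(y)\wedge\bigwedge_{i=1}^k g_i(y)=t_i\wedge
    \bigwedge_{j=1}^m h_j(y)\ne t'_j\Bigr),
  \end{equation}
  where the $g_i,h_j$ are $s$-pointers and the $t_i,t'_j$ are $s$-terms
  without $y$.

  Use radix sort to group the elements $y\in P$ by the value of
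  $\bar g(y)=(g_1(y),\ldots,g_k(y))$, and shrink each group to at most $M_m$
  elements by Lemma~\ref{lem:rep}. This does not change the meaning
  of~\eqref{eq:conj}. Now split $P$ into $M_m$ sets, each containing at most
  one element of each group. Then~\eqref{eq:conj} is the disjunction of the
  corresponding formulas for these sets, so we may assume that $\bar g$ is
  injective on $P$.

  At most one $y\in P$ now satisfies $\bar g(y)=\bar t$.
  Hence~\eqref{eq:conj} is equivalent to
  \[R(\bar t)\wedge\bigwedge_{j=1}^m\neg R_j(\bar t,t'_j),\]
  where $R=\{\bar g(y):y\in P\}$ and $R_j=\{(\bar g(y),h_j(y)):y\in P\}$.
  Each tuple of these relations lies in some set $W_s(y)$, and so
  by~\eqref{eq:frat} it lies in $W_{2s}(v)$, where $v$ is its largest entry.
  Claim~\ref{cl:rel} expresses $R$ and the $R_j$ by $2s$-formulas, and
  substituting the $s$-terms gives a $3s$-formula.
\end{proof}

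\begin{proof}[Proof of Theorem~\ref{thm:plain}]
  Write $\forall$ as $\neg\exists\neg$. Working bottom-up, we replace each
  subformula of $\phi$ of quantifier rank $i$ by an equivalent $3^i$-formula
  with no new variables. Equalities are $1$-formulas already. The tuples of
  $\strB$ span cliques of $G(\strB)$, so Claim~\ref{cl:rel} with $s=1$
  handles relational atoms. Boolean connectives need no work, and
  Claim~\ref{cl:qe} handles quantifiers. After at most $|\phi|$ steps, each
  taking linear time, $\phi$ has become a Boolean combination of truth
  constants, which we evaluate.
\end{proof}

\end{document}
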